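# Salem property and KPZ formula for the Fourier dimension of images under multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the image of any fixed Borel set under a multiplicative cascade process, or under the distribution function of a Gaussian multiplicative chaos, is almost surely a Salem set. The KPZ formula therefore also gives its Fourier dimension. We also compute the Fourier dimension of the inverse measures.

## 1. Introduction

A Salem set is a set whose Fourier dimension $\dim_F$ equals its Hausdorff dimension $\dim_H$. The first examples of fractional dimension are due to Salem [24]. Kahane and Mandelbrot [14] found others among the ranges of stable subordinators. Kahane then proved that for linear Brownian motion $B$ and any fixed compact set $K$, almost surely
$$\dim_F B(K)=\dim_H B(K)=1\wedge 2\dim_H K, \tag{1}$$
and he extended this to fractional Brownian motion (see [12]). More recently, Ekström [9] constructed, for a given set of reals, random $C^1$ diffeomorphisms that turn it into a Salem set.

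Multiplicative chaos provides another family of random maps with an exact formula for the Hausdorff dimension of images. This is the Knizhnik–Polyakov–Zamolodchikov formula [16], made rigorous in geometric form by Duplantier and Sheffield [8]. If $\mu$ is a Mandelbrot measure with weight $W$ and $F(t)=\mu([0,t])$, Benjamini and Schramm [2] showed that $\xi_0=\dim_H K$ and $\xi=\dim_H F(K)$ are related by $2^{-\xi_0}=\mathbb E(W^\xi)$. Rhodes and Vargas [22] treated Gaussian and log-infinitely divisible chaos, and Jin [11] treated signed and two-dimensional cascades.

The Fourier analysis of these objects was proposed by Mandelbrot and by Kahane (see [13]). It is now known that the Fourier dimension of $\mu$ itself is its correlation dimension. For cascades this is due to Chen, Han, Qiu and Wang [7] and to Chen, Li and Suomala [6]; see [5] for minimal integrability. For Gaussian chaos it is due to Lin, Qiu and Tan [17], following Garban and Vargas [10]. These works estimate $\int e^{i\lambda t}\,d\mu(t)$, which is linear in the chaos and is the limit of a martingale.

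For images one has to estimate $\int e^{i\lambda F(t)}\,d\sigma(t)$, where the chaos sits in the phase. Does the KPZ formula have a Fourier counterpart like (1)? What is the Fourier dimension of the inverse measure of $\mu$, in the sense of Mandelbrot and Riedi [19]? We do not know of a printed conjecture on these questions, nor of any earlier decay estimate for these integrals. We answer both.

Our starting point is the key idea of [11]. Even when the weights are discrete, the increment $Z$ produced by an infinite subtree has a regular law, because it solves a branching equation. One can therefore freeze everything outside a subtree and use its increment as a regular perturbation. Jin does this with one subtree, placed between two points, to bound an energy integral. We do it with a whole family of subtrees, chosen according to the frequency. Their increments turn the phase into a random walk, and this gives square-root cancellation. We first fix the notation.

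### Coding space

Let $b\ge2$ and $\mathscr A=\{0,\dots,b-1\}$. Write $\mathscr A^*$ for the finite words and $\Sigma$ for the infinite words, both ordered lexicographically. The length of $w$ is $|w|$, its prefix of length $j$ is $w|_j$, and $[w]\subset\Sigma$ is its cylinder. Put $\pi(w)=\sum_j w_jb^{-j}$ and $I_w=\pi([w])$.

### Multiplicative cascade processes

Let $W$ be a complex random variable such that:

- **(A0)** $\mathbb E(W)=b^{-1}$.
- **(A1)** Either $\mathbb E(|W|^q)<b^{-1}$ for some $q\in(1,2]$, or $W>0$ and $\mathbb E(W\log W)<0$. In the second case we set $q=1$.
- **(A2)** $W\neq0$ almost surely, and $W$ is not almost surely constant.

Let $d=1$ if $W$ is almost surely real, and $d=2$ otherwise. We identify $\mathbb C$ with $\mathbb R^2$, with scalar product $x\cdot y=\operatorname{Re}(\bar xy)$.

Take independent copies $W(w)$ of $W$, indexed by the nonempty words, and let $Q(w)=W(w|_1)\cdots W(w)$, with $Q(\varnothing)=1$. Let $F_n$ be the continuous function that vanishes at $0$ and has slope $b^nQ(w)$ on $I_w$ for $|w|=n$. Almost surely $F_n$ converges uniformly to a continuous function $F:[0,1]\to\mathbb R^d$ (see [1] for the first case of (A1), and [15, 2] for the second).

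### Main results

Write $\Phi(p)=\mathbb E(|W|^p)$. Given $\xi_0\in[0,1]$, let $\xi\in[0,q]$ be the smallest solution of
$$b^{-\xi_0}=\Phi(\xi). \tag{2}$$
We denote by $\dim_2$ the correlation dimension and by $\mathrm{Leb}$ the Lebesgue measure on $[0,1]$.

**Theorem 1.** *Let $K\subset[0,1]$ be a nonempty Borel set with $\dim_HK=\xi_0$. Then almost surely*
$$\dim_F F(K)=\dim_H F(K)=\xi\wedge d .$$

**Theorem 2.** (i) *For every nonzero finite Borel measure $\sigma$ on $[0,1]$, almost surely $\dim_F F_*\sigma=\dim_2F_*\sigma$.*

(ii) *If $\Phi(-t)<\infty$ for all $t>0$, then almost surely $\dim_F F_*\mathrm{Leb}=D\wedge d$, where*
$$D=\sup\{t\ge0:\ \Phi(-\theta t)<b^{2\theta-1}\text{ for some }\theta\in(0,1]\}.$$

For positive weights, $F_*\mathrm{Leb}$ is the inverse measure of $\mu$.

Next let $Y$ be the centered Gaussian field on $\mathbb R$ with covariance $2\log_+(1/|x-y|)$. For $\gamma\in(0,2)$, let $\mu_\gamma$ be the Gaussian multiplicative chaos $\exp(\frac\gamma2Y-\frac{\gamma^2}8\mathbb EY^2)\,dx$ on $[0,1]$, and put $F_\gamma(t)=\mu_\gamma([0,t])$.

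**Theorem 3.** (i) *Let $K\subset[0,1]$ be a nonempty Borel set with $\dim_HK=\xi_0$. Almost surely $F_\gamma(K)$ is a Salem set, and its dimension $\xi\in[0,1]$ satisfies*
$$\xi_0=\xi+\frac{\gamma^2}4\,\xi(1-\xi). \tag{3}$$

(ii) *For every nonzero finite Borel measure $\sigma$ on $[0,1]$, almost surely $\dim_F(F_\gamma)_*\sigma=\dim_2(F_\gamma)_*\sigma$. For the inverse measure $(F_\gamma)_*\mathrm{Leb}$ this number is*
$$D_\gamma=\frac{\sqrt{(4+\gamma^2)^2+16\gamma^2}-(4+\gamma^2)}{2\gamma^2}.$$

Two examples with two-valued weights illustrate the statements.

**Example 1.** Let $b=2$, and let $W$ equal $1/4$ or $3/4$ with equal probabilities. The middle-thirds Cantor set has Fourier dimension $0$. Its image under $F$ is a Salem set whose dimension $\xi$ solves $(1/4)^\xi+(3/4)^\xi=2^{1-\log2/\log3}$.

**Example 2.** Let $b=2$ and $W=e^{\pm i\alpha}/(2\cos\alpha)$, with a fair sign and $0<\alpha<\pi/4$. Then $F$ is a random curve of von Koch type. It is a Salem set of dimension $\log2/\log(2\cos\alpha)\in(1,2)$, and its occupation measure attains this Fourier dimension.

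**Remark 1.** For real weights, the Hausdorff dimension in Theorem 1 is the one found in [2, 11] under negative moment assumptions. The new assertion is the Fourier decay. For positive weights, (A1) is exactly the Kahane–Peyrière condition for nondegeneracy.

**Remark 2.** The exceptional event must depend on $K$. Indeed, when $F$ is increasing, $K$ can be the preimage of a set of positive Hausdorff dimension and Fourier dimension $0$.

The theorems are proved in Sections 2, 3 and 4, after the following preliminaries.

### Fourier and correlation dimensions

For a nonzero finite measure $\nu$ with compact support in $\mathbb R^d$, put
$$\widehat\nu(\lambda)=\int e^{i\lambda\cdot x}\,d\nu(x),\qquad \mathcal C_\nu(r)=\nu\otimes\nu\{(x,y):|x-y|\le r\}.$$
Then $\dim_F\nu$ is the supremum of the $t\in[0,d]$ with $\widehat\nu(\lambda)=O(|\lambda|^{-t/2})$. Likewise $\dim_2\nu$ is the supremum of the $t\in[0,d]$ with $\mathcal C_\nu(r)=O(r^t)$, or equivalently with finite $t$-energy. The Fourier dimension of a set is the supremum of $\dim_F\nu$ over the measures whose support it contains. One always has (see [20])
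$$\dim_F\nu\le\dim_2\nu\le\dim_H\operatorname{supp}\nu .$$

### Self-similarity and moments

Let $F^{[w]}$ be the copy of $F$ built from the weights strictly below $w$. Then
$$F(\pi(w)+tb^{-|w|})-F(\pi(w))=Q(w)F^{[w]}(t),\qquad t\in[0,1]. \tag{4}$$
Put $Z(w)=F^{[w]}(1)$ and $X(w)=\operatorname{diam}F^{[w]}([0,1])$, and omit $w$ when it is the empty word. By [1, 15],
$$\mathbb E(Z)=1,\qquad \mathbb E(X^q)<\infty .$$
The letters $c,C$ denote positive constants that may change from line to line. In almost sure statements they may be random.

## 2. Proof of Theorem 1

### 2.1. Upper bound estimate

We repeat the covering argument of [2, 11]. If $\xi=q$, then $q=d=1$ and the bound is trivial. Otherwise take $p\in(\xi,q)$. By convexity of $\Phi$, the number $\beta=-\log_b\Phi(p)$ exceeds $\xi_0$. For each $n$, cover $K$ by intervals $I_w$, $w\in\mathcal I_n$, with $\sum|I_w|^\beta\le2^{-n}$. By (4),
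$$\mathbb E\sum_{w\in\mathcal I_n}(\operatorname{diam}F(I_w))^p=\mathbb E(X^p)\sum_{w\in\mathcal I_n}|I_w|^\beta\le C2^{-n}.$$
Hence $\dim_HF(K)\le p$ almost surely. Letting $p\downarrow\xi$ gives $\dim_HF(K)\le\xi\wedge d$.

### 2.2. Lower bound estimate

Fix $k\ge1$. Along each infinite word, stop at the first prefix $w$ such that $|Q(w)|\le2^{-k}$ or $|w|=k^2$. Let $\mathcal L_k$ be the set of words obtained, which we call *cells*. Their cylinders form a finite partition of $\Sigma$.

A random finite measure $\sigma$ on $\Sigma$ is called *local* if, for every $w$, its restriction to $[w]$ is a measurable function of the weights $W(u)$ with $u$ a prefix or an extension of $w$. Put
$$S_k=\sum_{w\in\mathcal L_k}\sigma([w])^2 .$$

**Proposition 1.** *Let $\sigma$ be local and $\nu=(F\circ\pi)_*\sigma$. Almost surely there is $C<\infty$ such that, for all $k\ge1$ and $2^k\le|\lambda|<2^{k+1}$,*
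$$|\widehat\nu(\lambda)|^2\le C\,(k^7S_k+2^{-4k}).$$

We apply this to a truncated version of the tilted Frostman measure of [2, 11]. We may assume $\xi_0>0$. Fix $p\in(0,\xi)$ and put $\beta=-\log_b\Phi(p)\in(0,\xi_0)$. Frostman's lemma gives a compact set $K_0\subset K$ and a probability measure $\sigma_0$ on $\pi^{-1}(K_0)$ with $\sigma_0([w])\le Cb^{-\beta|w|}$.

Let $\widetilde Q(w)=b^{\beta|w|}|Q(w)|^p$. This is a product of independent factors of mean one. By convexity $\Phi'(p)<0$, so
$$\chi=-b^\beta\,\mathbb E(|W|^p\log_b|W|)\in(0,\infty).$$
Fix $\varepsilon\in(0,\chi)$. For an integer $N\ge1$, let $T_N(w)$ be the event that
$$N^{-1}b^{-(\chi+\varepsilon)j}\le|Q(w|_j)|\le Nb^{-(\chi-\varepsilon)j}\qquad\text{for all }j\le|w|.$$
Define
$$d\sigma_n(x)=\widetilde Q(x|_n)\mathbf 1_{T_N(x|_n)}\,d\sigma_0(x).$$
For each $w$, the sequence $(\sigma_n([w]))_{n}$ is a nonnegative supermartingale. The limits are additive, so they define a measure $\sigma=\sigma^{(N)}$. It is local and is supported in $\pi^{-1}(K_0)$.

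To bound second moments, group the pairs $(x,y)$ according to the longest common prefix $u$ of $x|_n$ and $y|_n$. The factors of $\widetilde Q$ below $u$ are independent with mean one. Moreover
$$\mathbb E\big(\widetilde Q(u)^2\mathbf 1_{T_N(u)}\big)\le N^pb^{(\beta-p(\chi-\varepsilon))|u|},\qquad \sum_{|u|=j}\sigma_0([u])^2\le Cb^{-\beta j}.$$
So for $l\le n$,
$$\mathbb E\sum_{|w|=l}\sigma_n([w])^2\le\sum_{j=l}^n\sum_{|u|=j}\sigma_0([u])^2\,\mathbb E\big(\widetilde Q(u)^2\mathbf 1_{T_N(u)}\big)\le C_N\,b^{-p(\chi-\varepsilon)l}. \tag{5}$$
By Fatou's lemma the same bound holds for $\sigma$.

The case $l=0$ shows that $\sigma_n(\Sigma)$ converges in $L^1$. Thus $\mathbb E\,\sigma(\Sigma)$ is the probability that the inequalities defining $T_N$ hold for all $j$, for a sequence of independent weights with the tilted law $b^\beta|W|^p\,d\mathbb P$. By the strong law of large numbers, this probability is positive for large $N$.

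Now consider the event that $\sigma^{(N)}\neq0$ for some $N$. Replacing finitely many weights by other nonzero values multiplies all the $|Q(w)|$ by factors bounded above and below. This does not affect the event, since $N$ may be enlarged. By Kolmogorov's zero–one law, the event has probability one.

Finally fix $N$. If $w\in\mathcal L_k$ and $\sigma([w])>0$, then $T_N(w)$ holds. For large $k$ this forces
$$|w|\ge l_k:=\Big\lfloor\frac{k\log_b2-\log_bN}{\chi+\varepsilon}\Big\rfloor .$$
Therefore $S_k\le\sum_{|w|=l_k}\sigma([w])^2$. By (5) and the Borel–Cantelli lemma, almost surely $S_k=O(2^{-kt})$ for every $t<p(\chi-\varepsilon)/(\chi+\varepsilon)$.

The measure $\nu$ is supported in $F(K_0)\subset F(K)$, and it is nonzero for some $N$. Proposition 1 gives $\dim_FF(K)\ge t\wedge d$. Letting $\varepsilon\downarrow0$ and $p\uparrow\xi$ along sequences proves Theorem 1. ∎

### 2.3. Proof of Proposition 1

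Choose $\kappa\in(0,1)$ with $b\,\mathbb P(|W|\ge\kappa)>1$. Call a word *fertile* if some infinite ray issued from it has all its subsequent weights of modulus at least $\kappa$. This is the survival event of a supercritical Galton–Watson process, so it has probability $c_0>0$. Call a cell $w\in\mathcal L_k$ *good* if $|Q(w)|>\kappa2^{-k}$.

We use three lemmas, proved in Section 2.4. The first is the form of Jin's regularity lemma [11, Lemma 2] that we need. The method of deducing such bounds from the branching equation goes back to Liu [18]. Let $\varphi(x)=\mathbb E(e^{ix\cdot Z})$ for $x\in\mathbb R^d$.

**Lemma 1.** *For every $r>0$, $\sup_{|x|\ge r}|\varphi(x)|<1$.*

**Lemma 2.** *Let $\theta_1,\dots,\theta_m$ be independent real random variables with $|\mathbb Ee^{i\theta_j}|\le\rho<1$, and let $a_0,\dots,a_m\in\mathbb C$. For $u\ge1$,*
$$\mathbb P\Bigg(\Big|\sum_{j=0}^ma_je^{i(\theta_1+\dots+\theta_j)}\Big|>\frac{5u}{1-\rho}\Big(\sum_{j=0}^m|a_j|^2\Big)^{1/2}\Bigg)\le4e^{-u^2}.$$

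**Lemma 3.** *Almost surely, for all large $k$, any $bk^2(k^3+2)$ consecutive cells of $\mathcal L_k$ include a good cell.*

Let $\mathcal F_k$ be generated by $\mathcal L_k$ and the weights of all prefixes of cells, including the cells themselves. The event $\{\mathcal L_k=L\}$ depends only on the weights of the prefixes of the words of $L$. Hence, given $\mathcal F_k$, the families of weights strictly below the different cells are independent copies of the original family.

A cell cannot serve both to carry mass and to randomize the phase, so we split the integral in two. List the good cells from left to right. Let $\mathcal P_1$ consist of those of odd rank and $\mathcal P_2$ of those of even rank. Put
$$\mathcal R_1=\mathcal L_k\setminus\mathcal P_1,\qquad\mathcal R_2=\mathcal P_1 .$$
Then $\mathcal R_1$ and $\mathcal R_2$ partition $\mathcal L_k$, and $\mathcal R_h\cap\mathcal P_h=\varnothing$ for $h=1,2$. Fix $\lambda$ with $2^k\le|\lambda|<2^{k+1}$. We have $\widehat\nu(\lambda)=T_1+T_2$, where
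$$T_h=\sum_{w\in\mathcal R_h}\int_{[w]}e^{i\lambda\cdot F(\pi x)}\,d\sigma(x).$$

Fix $h$, and write $\mathcal P_h=\{v_1<\dots<v_m\}$. Let $\mathcal G$ be generated by $\mathcal F_k$ and the weights below the cells outside $\mathcal P_h$. Given $\mathcal G$, the variables
$$\theta_j=\lambda\cdot\big(Q(v_j)Z(v_j)\big)$$
are independent. Since $v_j$ is good, $|\overline{Q(v_j)}\lambda|\ge\kappa$. So Lemma 1 gives
$$|\mathbb E(e^{i\theta_j}\mid\mathcal G)|=|\varphi(\overline{Q(v_j)}\lambda)|\le\rho:=\sup_{|x|\ge\kappa}|\varphi(x)|<1 .$$

For $0\le j\le m$, let $B_j$ be the union of the cylinders of those cells of $\mathcal R_h$ that have exactly $j$ cells of $\mathcal P_h$ to their left. If $x=wy$ with $w\in\mathcal L_k$, then (4) gives
$$F(\pi x)=\sum_{v\in\mathcal L_k,\ v<w}Q(v)Z(v)+Q(w)F^{[w]}(\pi y).$$
Thus for $x\in B_j$, the difference $\lambda\cdot F(\pi x)-(\theta_1+\dots+\theta_j)$ is $\mathcal G$-measurable. By locality, so is the restriction of $\sigma$ to $B_j$. It follows that
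$$T_h=\sum_{j=0}^ma_je^{i(\theta_1+\dots+\theta_j)},$$
with $\mathcal G$-measurable coefficients satisfying $|a_j|\le\sigma(B_j)$. Apply Lemma 2 conditionally on $\mathcal G$, with $u=k$. Outside an event of probability at most $4e^{-k^2}$,
$$|T_h|^2\le Ck^2\sum_j\sigma(B_j)^2. \tag{6}$$

Take a $4^{-k}$-net of the annulus $2^k\le|\lambda|<2^{k+1}$ with at most $C2^{6k}$ points. By the Borel–Cantelli lemma, almost surely (6) holds for all large $k$, both values of $h$ and all points of the net.

Between two consecutive cells of $\mathcal P_h$ there is at most one good cell. The same is true before $v_1$ and after $v_m$. By Lemma 3, for large $k$ each $B_j$ consists of at most $Ck^5$ cylinders of cells. The Cauchy–Schwarz inequality gives $\sum_j\sigma(B_j)^2\le Ck^5S_k$, so $|\widehat\nu|^2\le Ck^7S_k$ on the net.

The function $\widehat\nu$ is Lipschitz with constant $\sigma(\Sigma)\|F\|_\infty$. Passing from the net to the annulus therefore adds a term $C2^{-4k}$. The finitely many remaining values of $k$ are absorbed in $C$. ∎

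### 2.4. Proofs of the lemmas

*Proof of Lemma 1.* We first show that $e\cdot Z$ is nonconstant for every unit vector $e\in\mathbb R^d$. By (4),
$$Z=\sum_{j\in\mathscr A}W(j)Z(j),$$
and the summands are independent. A sum of independent real variables is constant only if each of them is. If $Z$ were constant, it would equal $1$, and $W$ would be constant, contrary to (A2). This settles $d=1$.

Let $d=2$, and suppose that $e\cdot Z$ is constant. Then $Z=1+ieV$ with $V$ real and nonconstant. Also $e\cdot(WZ)=e\cdot W-V\operatorname{Im}W$ is constant, where $W$ is independent of $V$. Conditioning on $W$ gives $\operatorname{Im}W=0$ almost surely, a contradiction.

Let $Z'$ be an independent copy of $Z$. By compactness of the unit sphere there is $r_0>0$ such that
$$\inf_{|e|=1}\mathbb E\big((e\cdot(Z-Z'))^2;\ |Z-Z'|\le1/r_0\big)>0 .$$
Since $1-|\varphi(x)|^2=\mathbb E(1-\cos(x\cdot(Z-Z')))$, we obtain
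$$|\varphi(x)|\le1-c|x|^2\qquad\text{for }|x|\le r_0. \tag{7}$$

Next, $\max_{|w|=n}|Q(w)|\to0$ in probability. Indeed, let $w_n$ be the first word attaining this maximum. Then $Q(w_n)Z(w_n)\to0$ by (4) and the continuity of $F$. On the other hand, $Z(w_n)$ is independent of $Q(w_n)$ and has the law of $Z$, and $\mathbb P(|Z|\ge1/2)>0$.

Now let $|x|>r_0$ and $\delta=r_0/|x|$. Stop each infinite word at its first prefix with $|Q(w)|\le\delta$. By the previous paragraph, the resulting set $\mathcal L$ is almost surely finite, and $Z=\sum_{w\in\mathcal L}Q(w)Z(w)$. Conditioning on the weights down to $\mathcal L$ gives
$$|\varphi(x)|\le\mathbb E\prod_{w\in\mathcal L}|\varphi(\overline{Q(w)}x)|.$$
If the root is fertile, some $w\in\mathcal L$ satisfies $\kappa\delta<|Q(w)|\le\delta$. By (7), its factor is at most $1-c\kappa^2r_0^2$. Hence $|\varphi(x)|\le1-c_0c\kappa^2r_0^2$. Together with (7), this proves the lemma. ∎

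*Proof of Lemma 2.* Let $T$ denote the sum, and put
$$\varphi_j=\mathbb Ee^{i\theta_j},\qquad A_l=\sum_{j\ge l}|a_j|\rho^{j-l},\qquad s=(1-\rho)^{-1}\Big(\sum_j|a_j|^2\Big)^{1/2}.$$
Young's inequality gives $\sum_lA_l^2\le s^2$. In particular $|\mathbb ET|\le A_0\le s$. The $l$-th increment of the martingale $\mathbb E(T\mid\theta_1,\dots,\theta_l)$ is
$$e^{i(\theta_1+\dots+\theta_{l-1})}(e^{i\theta_l}-\varphi_l)\sum_{j\ge l}a_j\varphi_{l+1}\cdots\varphi_j,$$
and its modulus is at most $2A_l$. Azuma's inequality, applied to the real and imaginary parts, gives $\mathbb P(|T-\mathbb ET|>4us)\le4e^{-u^2}$. ∎

*Proof of Lemma 3.* Call a word *live* if it is a proper prefix of a cell. A live word $u$ has $|u|<k^2$ and $|Q(u)|>2^{-k}$. A fertile live word has a good cell below it, namely the cell met by its ray.

The set of live words of length $n$ is determined by the weights of the first $n$ generations. The fertility events of the words of length $n$ are independent of these weights and of each other. Consider the event that, for some $n<k^2$, there are $k^3$ consecutive live words of length $n$, none of them fertile. Its probability is at most $k^2b^{k^2}(1-c_0)^{k^3}$, which is summable. So almost surely it fails for all large $k$.

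Now take a run of $bk^2(k^3+2)$ consecutive cells. They have at least $k^2(k^3+2)$ distinct parents, so at least $k^3+2$ of these parents have a common length $n$. Strictly between the first and the last of them lie at least $k^3$ consecutive live words of length $n$. All cells below these words belong to the run. One of the words is fertile, so the run contains a good cell. ∎

## 3. Proof of Theorem 2

### 3.1. Arbitrary measures

Lift $\sigma$ to $\Sigma$ by choosing a $b$-adic expansion of each point. A deterministic measure is local, so Proposition 1 applies to $\nu=F_*\sigma$. Write $S_k=S_k'+S_k''$, where $S_k'$ is the contribution of the cells with $|Q(w)|\le2^{-k}$.

The other cells have length $k^2$. By Markov's inequality,
$$\mathbb ES_k''\le\sigma(\Sigma)^2\,2^{kq}\,\Phi(q)^{k^2}.$$
Since $\Phi(q)<1$, almost surely $S_k''\le2^{-4k}$ for large $k$.

Given $\mathcal F_k$, each $X(w)$, $w\in\mathcal L_k$, has the law of $X$. So the probability that the cells with $X(w)>k^2$ contribute more than half of $S_k'$ is at most $2\,\mathbb E(X)/k^2$, which is summable. Each remaining cell counted in $S_k'$ has an image of diameter at most $k^22^{-k}$. Therefore, almost surely, for large $k$,
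$$S_k\le2\,\mathcal C_\nu(k^22^{-k})+2^{-4k}. \tag{8}$$
Proposition 1 and (8) give $\dim_F\nu\ge\dim_2\nu$. The reverse inequality always holds, and (i) follows.

### 3.2. Lebesgue measure

Here $\sigma([w])=b^{-|w|}$. We use the formula for the free energy of a directed polymer on a tree [4, 21]. If $\Phi(-t)<\infty$ for all $t>0$, then for each $t\ge0$, almost surely,
$$\lim_{n\to\infty}\frac1n\log_b\sum_{|w|=n}|Q(w)|^{-t}=f(t):=\inf_{0<\theta\le1}\frac1\theta\log_b\big(b\,\Phi(-\theta t)\big).$$
The function $f$ is convex and $f(0)=1$. Since $\mathbb E\log|W|<0$, Jensen's inequality shows that $f(t)\to\infty$. Thus $f<2$ on $[0,D)$ and $f>2$ on $(D,\infty)$.

If $t<D$, then almost surely
$$S_k'\le2^{-kt}\sum_{w\in\mathscr A^*}b^{-2|w|}|Q(w)|^{-t}\le C2^{-kt}.$$
Proposition 1 gives $\dim_F\nu\ge D\wedge d$.

Conversely, let $t<\dim_2\nu$ be a positive rational. By (8), $\sum_k2^{kt}S_k<\infty$. A word with $|Q(w)|\le2^{-k}$ extends, or equals, a cell of $\mathcal L_k$. Hence the sum of $b^{-2n}$ over such words of length $n$ is at most $S_k$. Grouping words according to the size of $|Q(w)|$, we get, for every $n$,
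$$b^{-2n}\sum_{|w|=n}|Q(w)|^{-t}\le2^t+\sum_{k\ge1}2^{(k+1)t}S_k<\infty .$$
So $f(t)\le2$, that is, $t\le D$. This proves (ii). ∎

## 4. Proof of Theorem 3

We use the following known properties of $\mu_\gamma$.

- **(G1)** Almost surely $\mu_\gamma$ has full support, and $\mu_\gamma(I)\le C|I|^a$ for some $a>0$ and all intervals $I$ [23].
- **(G2)** For each fixed nonempty Borel set $K$, almost surely $\dim_HF_\gamma(K)$ is the solution of (3) [22].
- **(G3)** For $t>0$, $\mathbb E(\mu_\gamma(I)^{-t})\le C_t|I|^{-\tau(t)}$, where $\tau(t)=t+\frac{\gamma^2}4t(1+t)$ [23].
- **(G4)** Let $M_t(r)$ be the supremum of $\sum_i\mu_\gamma(I_i)^{-t}$ over families of disjoint intervals of length $r$. For $0\le t\le2/\gamma$, almost surely $\limsup_{r\to0}\log M_t(r)/\log(1/r)=1+\tau(t)$ [3].

The role of the subtrees will be played by independent Gaussian bumps contained in the field. The resulting model of randomly stretched intervals is close to Ekström's [9].

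### 4.1. Decomposition of the field

Fix a smooth function $\psi$ with compact support in $(0,3)$, with $0\le\psi\le1$ and $\psi=1$ on $[1,2]$. For $j\ge2$, let $\mathcal J_j$ be the family of intervals $J=(l2^{-j},(l+3)2^{-j})\subset[0,1]$, $l\in\mathbb Z$, and put $\psi_J(x)=\psi(2^jx-l)$. With independent standard normal variables $G_J$ and a constant $\eta>0$, define
$$g=\eta\sum_{j\ge2}j^{-2}\sum_{J\in\mathcal J_j}G_J\psi_J .$$
Almost surely $\max_{J\in\mathcal J_j}|G_J|=O(\sqrt j)$. So $g$ is continuous, and all subseries of $g$ are bounded by one finite random constant.

The Fourier transform of $2\log_+(1/|x|)$ is $4\lambda^{-1}\int_0^\lambda u^{-1}\sin u\,du$, which is at least $c(1+\lambda^2)^{-1/2}$. Hence, for test functions $f$,
$$\operatorname{Var}\langle Y,f\rangle\ge c\|f\|_{H^{-1/2}}^2 .$$
A combination $v=\sum_{J\in\mathcal J_j}c_J\psi_J$ satisfies
$$\|v\|_{H^{1/2}}^2\le\|v\|_{L^2}\|v\|_{H^1}\le C\sum_Jc_J^2 ,$$
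uniformly in $j$. By duality, $\sum_{J\in\mathcal J_j}\langle f,\psi_J\rangle^2\le C\|f\|_{H^{-1/2}}^2$. For small $\eta$, the covariance of $g$ is therefore dominated by that of $Y$. We may thus realize $Y=Y_0+g$, with $Y_0$ a Gaussian field independent of the $G_J$.

Mollifications of $g$ converge uniformly. The construction of the chaos by mollification (see [23]) then gives
$$\mu_\gamma=e^{\gamma g/2}\,m,$$
where the measure $m$ is determined by $Y_0$ and satisfies (G1). Put $F_0(t)=m([0,t])$. The map $F_\gamma\circ F_0^{-1}$ is bi-Lipschitz.

**Proposition 2.** *Fix a measure $m$ satisfying (G1) and a nonzero finite measure $\sigma$ on $[0,1]$. Put $\nu_0=(F_0)_*\sigma$ and $\nu=(F_\gamma)_*\sigma$. Then, for almost every realization of the $G_J$, $\dim_F\nu\ge\dim_2\nu_0$.*

### 4.2. Proof of Proposition 2

Let $k$ be large and $\delta=k^42^{-k}$. Partition $[0,1]$ into consecutive intervals $U_1,\dots,U_M$, with $m(U_i)=\delta$ for $i<M$ and $m(U_M)\le\delta$.

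We claim that each $U_i$, $i<M$, contains an interval $J_i\in\mathcal J_{j_i}$ such that
$$j_i\le Ck,\qquad\int\psi_{J_i}\,dm\ge c\,\delta/k. \tag{9}$$
By (G1), there is $j_*\le Ck$ such that the points of $U_i$ within distance $2^{1-j_*}$ of its endpoints have mass at most $\delta/2$. Any other point is at a distance in $[2^{1-j},2^{2-j})$ from the endpoints, for some $2\le j\le j_*$. It then lies in the closed middle third of some $J\in\mathcal J_j$ contained in $U_i$. At most eight such intervals are needed for each $j$. One of these middle thirds has mass at least $\delta/(16j_*)$, which proves (9).

Fix $\lambda$ with $2^k\le|\lambda|<2^{k+1}$, and fix a parity. Let $\mathcal P$ be the set of $i<M$ of this parity, and let $\mathcal R$ be the set of $i\le M$ of the other parity. Let $\mathcal G$ be generated by all the $G_J$ except the $G_{J_i}$, $i\in\mathcal P$. Let $g'$ be $g$ with these terms deleted.

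Given $\mathcal G$, the variables $\theta_i=\lambda\mu_\gamma(U_i)$, $i\in\mathcal P$, are independent. Indeed $\theta_i=\Theta_i(G_{J_i})$, where
$$\Theta_i(y)=\lambda\int_{U_i}\exp\Big(\frac\gamma2\big(g'+\eta j_i^{-2}y\,\psi_{J_i}\big)\Big)\,dm .$$
The derivative $\Theta_i'$ is monotone. On the $\mathcal G$-measurable event $E=\{\inf e^{\gamma g'/2}\ge k^{-1/2}\}$, (9) gives, for $|y|\le1$,
$$|\Theta_i'(y)|\ge c\,2^k\,k^{-2}\,k^{-1/2}\,\delta/k=c\,k^{1/2}.$$
Apply van der Corput's lemma on $[-1,1]$, with the Gaussian density as amplitude. On $E$, for large $k$, we obtain
$$|\mathbb E(e^{i\theta_i}\mid\mathcal G)|\le\mathbb P(|G_{J_i}|>1)+Ck^{-1/2}\le\tfrac12 .$$

For $t\in U_l$ with $l\in\mathcal R$, the difference $\lambda F_\gamma(t)-\sum_{i\in\mathcal P,\,i<l}\theta_i$ is $\mathcal G$-measurable. Distinct indices $l\in\mathcal R$ give distinct partial sums. So Lemma 2 applies, with coefficients bounded by the $\sigma(U_l)$. Outside a subset of $E$ of probability at most $4e^{-k^2}$, we have on $E$
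$$\Big|\sum_{l\in\mathcal R}\int_{U_l}e^{i\lambda F_\gamma}\,d\sigma\Big|^2\le100k^2\sum_l\sigma(U_l)^2\le100k^2\,\mathcal C_{\nu_0}(\delta).$$

The subseries of $g$ are uniformly bounded, so almost surely $E$ holds for both parities and all large $k$. Add the two parities and use a $4^{-k}$-net as in Section 2.3. Almost surely, for large $k$ and $2^k\le|\lambda|<2^{k+1}$,
$$|\widehat\nu(\lambda)|^2\le C\big(k^2\,\mathcal C_{\nu_0}(k^42^{-k})+2^{-4k}\big).$$
The proposition follows. ∎

### 4.3. Conclusion

For (i), the upper bound is (G2). For the lower bound we may take $K$ compact, since a Borel set contains compact sets of dimension arbitrarily close to its own. Let $0<t<\xi$. By (G2) and the bi-Lipschitz relation, $\dim_HF_0(K)=\xi$ almost surely.

Condition on $Y_0$. Frostman's lemma gives a probability measure $\sigma$ on $K$ with $\dim_2(F_0)_*\sigma>t$. By Proposition 2, with conditional probability one, $F_\gamma(K)$ carries a probability measure with $|\widehat\nu(\lambda)|\le C|\lambda|^{-t/2}$ for some integer $C$. For fixed $C$, this property of $F_\gamma$ is closed under uniform convergence, by weak compactness. It is therefore measurable, and Fubini's theorem shows that $\dim_FF_\gamma(K)\ge t$ almost surely. Letting $t\uparrow\xi$ proves (i).

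The first assertion of (ii) follows from Proposition 2, because $\dim_2\nu_0=\dim_2\nu$. For $\sigma=\mathrm{Leb}$, the $t$-energy of $\nu$ is
$$\mathcal E_t=2\iint_{0<x<y<1}\mu_\gamma([x,y])^{-t}\,dx\,dy .$$
By (G3), it is almost surely finite when $\tau(t)<1$. Conversely, $r^2M_t(r)\le\mathcal E_t$ for every $r$. So for $t\le1<2/\gamma$, (G4) shows that $\mathcal E_t=\infty$ almost surely when $\tau(t)>1$. Hence $\dim_2\nu$ is the positive root of $\tau(t)=1$, which is $D_\gamma$. ∎
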